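\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ci}{\mathbf{C}_\infty}
\newcommand{\Ds}{\mathbb{D}^*}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\artanh}{artanh}
\title{The exact range of Lavrent'ev's theorem\\ on the arc of maximal lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lavrent'ev's problem asks which arc of given length $l$ and curvature at
most $\kappa_0$ has the largest lift in a plane ideal flow that divides and
rejoins at its endpoints. In 1934 he showed that the circular arc is
extremal when $\kappa_0l$ is small. We prove that it is extremal if and only
if $\kappa_0l\le l_0$, where $l_0\approx4.446$ is given by an explicit
equation. The result is a sharp inequality between the capacity of an arc
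and the harmonic measures of its two sides. The proof uses the Joukowski
open-up of the arc and an exact identity that compares it with a circular
arc.

Classification (MSC 2020): 30C70, 30C85, 76B10
\end{abstract}

\section*{Introduction}

We write $\Ci$ for the Riemann sphere and put
$\Ds:=\{|\zeta|>1\}\cup\{\infty\}$. Throughout, $\Gamma$ is a Jordan arc
with arc length parametrization $z(s)$, $0\le s\le l$, where
$z'(s)=e^{i\theta(s)}$ and $\theta$ is Lipschitz. Its signed curvature
$\kappa=\theta'$ exists almost everywhere. Let $\capa\Gamma$ be its
logarithmic capacity and $\omega(\Gamma)$ the harmonic measure at infinity
of its left side; see \cite{Ran95} for these notions. We study the quantity
\[
\Lambda(\Gamma):=\capa\Gamma\cdot|\cos\pi\omega(\Gamma)|.
\]

Up to a constant factor, this is the lift of $\Gamma$. Indeed, let
$\psi(\zeta)=c\zeta+\dots$, $c=\capa\Gamma$, map $\Ds$ conformally onto
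$\Ci\setminus\Gamma$. A flow past $\Gamma$ with unit speed at infinity and
circulation $C$ has complex potential
$c(e^{-i\alpha}\zeta+e^{i\alpha}/\zeta)+\frac{C}{2\pi i}\log\zeta$. It
divides and rejoins at the endpoints of $\Gamma$ when their preimages
$\zeta_1,\zeta_2$ are the critical points of the potential. Then
$|C|=2\pi c|\zeta_1+\zeta_2|=4\pi\Lambda(\Gamma)$, and by the
Kutta--Joukowski theorem this is the lift in a fluid of unit density.

Lavrent'ev \cite{Lav34} posed the problem of maximizing the lift when $l$ is
given and $|\kappa|\le\kappa_0$. Using his variational principles for
conformal mappings, he proved that the circular arc is extremal for small
$\kappa_0l$.\footnote{His bound, as we recall it, is $1/21$. We have not
consulted the original, and nothing below depends on it.} Nasyrov
\cite{Nas02,Nas08} related the lift to Robin capacities and solved a
generalized form of the problem under a restriction on the curvature. For
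related problems see \cite{Zub80} (optimal profiles), \cite{IY01} (arcs with
a sink) and \cite{MK13} (cavity flows). To our knowledge, the set of values
of $\kappa_0l$ for which the circular arc is extremal has not been
determined before.

We compare $\Gamma$ with the circular arc whose sides have the same harmonic
measures. Opening up both arcs, as in Widom \cite[Lemma 11.1]{Wid69} and
Kalmykov and Nagy \cite[Section 2]{KN15}, shows that the conformal mapping
$f$ between their complements is smooth up to the endpoints. Then we
integrate $\log f'$ against an explicit analytic function. Its boundary
values act as Lagrange multipliers for the length and the curvature on each
side of the arc. This gives an identity for $\capa\Gamma$, and the main work
is to find the sign of its remainder. Convexity in $\log|f'|$ is a familiar
tool for closed profiles of given perimeter, see \cite{EIP97}. Here the
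curvature constraint is not convex in that variable, and the two sides have
to be treated together.

To state the result, put
\begin{equation}\label{rho}
\rho(m):=m^2+m(1-m^2)\artanh m-\frac\pi2m^2\sqrt{1-m^2},\qquad 0<m<1.
\end{equation}
By Lemma \ref{lem:rho} below, the equation $\rho(m)=1/2$ has exactly one
root $m_0\approx0.8964$. Let
\[
l_0:=4\arcsin m_0\approx4.446,
\]
an angle of about $254.7^\circ$.

\begin{thm}\label{thm:main}
Let $\Gamma$ have length $l$ and curvature $|\kappa|\le\kappa_0$, where
$0<\kappa_0l\le l_0$. Then
\begin{equation}\label{main}
\Lambda(\Gamma)\le\frac1{\kappa_0}\sin^2\frac{\kappa_0l}4 .
\end{equation}
Equality holds if and only if $\Gamma$ is an arc of a circle of radius
$1/\kappa_0$.
\end{thm}

Remark. The arc need not be convex or symmetric.

The constant $l_0$ cannot be increased, even for convex arcs.

\begin{thm}\label{thm:sharp}
If $l_0<\kappa_0l<2\pi$, then \eqref{main} fails for some $C^\infty$ arcs of
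length $l$ with $0<\kappa\le\kappa_0$. They can be taken arbitrarily close
to the circular arc of radius $1/\kappa_0$.
\end{thm}

We do not determine the extremal shape for $\kappa_0l>l_0$. By scaling, we
assume from now on that $\kappa_0=1$.

\section{Auxiliary functions on a circular arc}

For $0<\xi<\pi/2$ we use the notations
\[
m=\sin\xi,\quad n=\cos\xi,\quad k=\frac{n^2}{m^2},\quad L=\artanh m,\quad
\sigma_0=2\xi .
\]
Let $E=\{e^{i\sigma}:|\sigma|\le\sigma_0\}$, oriented counterclockwise. The
subscript $+$ refers to its outer side, and $-$ to its inner (left) side.
The function
\[
\psi_0(\zeta)=\frac{\zeta(1-m\zeta)}{\zeta-m}
\]
maps $\Ds$ conformally onto $\Ci\setminus E$, and the arc
$|\arg\zeta|<\arccos m$ of the unit circle corresponds to the inner side.
Hence
\begin{equation}\label{circ}
\capa E=m,\qquad\cos\pi\omega(E)=m,\qquad\Lambda(E)=m^2 .
\end{equation}
Since $E$ has length $4\xi$, it gives equality in \eqref{main}.

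Let $\mathcal D(w)=(w+1)/\sqrt{w^2-2w\cos\sigma_0+1}$ be the branch analytic
in $\Ci\setminus E$ with $\mathcal D(\infty)=1$. Then $\mathcal D(0)=-1$,
and the boundary values are $\mathcal D_\pm(e^{i\sigma})=\pm D(\sigma)$,
where
\[
D(\sigma)=\frac{\cos(\sigma/2)}{\sqrt{m^2-\sin^2(\sigma/2)}} .
\]
On $[0,\sigma_0)$ the function $D$ increases from $1/m$ to infinity. For a
parameter $0<a\le1$ put
\[
Q(w)=\frac{(a\mathcal D(w)+1-a)(1+\mathcal D(w))^2}{8w^2}.
\]
The singularity at $0$ is removable, and $Q(w)\sim1/(2w^2)$ at infinity. So
for each real $\gamma$ there is a function $F$, analytic in $\Ci\setminus E$,
with
\begin{equation}\label{F}
F'=-Q,\qquad F(w)=\gamma+\frac1{2w}+O(w^{-2})\quad(w\to\infty).
\end{equation}
It satisfies $F(\bar w)=\overline{F(w)}$, and it is $O(\delta^{-1/2})$ at
distance $\delta$ from an endpoint of $E$. Define the even functions
\[
N_\pm(\sigma)=\pm\Re\bigl(e^{i\sigma}F_\pm(e^{i\sigma})\bigr).
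\]
On either side of $E$, the function $Y=wF$ satisfies $dY/d\sigma=iY-iw^2Q$,
and $w^2Q$ is real. Separating real and imaginary parts, we get
\begin{gather}
\pm e^{i\sigma}F_\pm(e^{i\sigma})=N_\pm-iN_\pm',\label{bv}\\
N_\pm''+N_\pm=p_\pm:=\tfrac18\bigl(aD\pm(1-a)\bigr)(D\pm1)^2.\label{ode}
\end{gather}
By \eqref{bv}, $N_\pm$ are absolutely continuous on $[-\sigma_0,\sigma_0]$.
Put
\[
T_\pm=N_\pm(\sigma_0),\qquad M_\pm=T_\pm-N_\pm,
\]
and let $N=N_++N_-$, $T=T_++T_-$, $M=M_++M_-$. Changing $\gamma$ adds
opposite multiples of $\cos\sigma$ to $N_+$ and $N_-$. Thus $N$, $T$ and $M$
do not depend on $\gamma$, and we may use
\[
\eta:=N_-(0)
\]
as the free parameter in place of $\gamma$.

\begin{prop}\label{prop:TM}
We have
\begin{equation}\label{TM}
T=\frac{(1+a)\pi n}{4m},\qquad M(0)=\frac{a-(1+a)\rho(m)}m .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{ode}, $N''+N=(aD^3+(2-a)D)/4$. The functions
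\[
S(\sigma)=\cos\frac\sigma2\sqrt{m^2-\sin^2\frac\sigma2},\qquad
G(\sigma)=\gamma_1\cos\sigma+\int_0^\sigma\sin(\sigma-\tau)D(\tau)\,d\tau
\]
satisfy $S''+S=m^2(3D-D^3)/4$ and $G''+G=D$. Since $N$ is even,
\begin{equation}\label{NSG}
N=-\frac a{m^2}S+\frac{1+a}2G
\end{equation}
for a suitable $\gamma_1$. Substituting $t=\sin(\sigma/2)$, we find that the
integrals of $S$, $D$, $D\cos\sigma$ and $D\sin\sigma$ over $[0,\sigma_0]$
are $\pi m^2/2$, $\pi$, $\pi n^2$ and $U:=2(m+n^2L)$, respectively.

The integral of $F$ around $E$ is $\pi i$, so \eqref{bv} gives
$\int_0^{\sigma_0}N=\pi/2$. By \eqref{NSG} this means
\[
\pi=\int_0^{\sigma_0}G=(\gamma_1-U)\sin\sigma_0+\pi-\pi n^2\cos\sigma_0 .
\]
Hence $G(0)=\gamma_1=U+\pi n^2\cot\sigma_0$, and
\[
G(\sigma_0)=\frac{\pi n^2}{\sin\sigma_0}=\frac{\pi n}{2m},\qquad
G(0)-G(\sigma_0)=U-\pi mn=\frac{2\rho(m)}m .
\]
As $S(0)=m$ and $S(\sigma_0)=0$, \eqref{TM} follows from \eqref{NSG}.
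\end{proof}

\begin{lem}\label{lem:ode}
Let $H\in C[0,\sigma_0]\cap C^3[0,\sigma_0)$ with $H'(0)=0$, and suppose
that $p=H''+H$ is nondecreasing. Then
\begin{enumerate}
\item[(a)] on each closed subinterval, $H$ attains its maximum at an endpoint;
\item[(b)] $H(\sigma)\ge H(0)\cos\sigma+p(0)(1-\cos\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $\sigma_0<\pi$. The function $H''\sin\sigma-H'\cos\sigma$
vanishes at $0$ and has derivative $p'\sin\sigma\ge0$. So $H'/\sin\sigma$ is
nondecreasing, which gives (a). Part (b) follows from
$H(\sigma)=H(0)\cos\sigma+\int_0^\sigma\sin(\sigma-\tau)p(\tau)\,d\tau$.
\end{proof}

The last lemma of this section concerns $\rho$. Put
\[
\Phi(\xi)=2(1-\rho(m))\tan\xi=2mn-2m^2nL+\pi m^3 .
\]

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item[(a)] If $m\le0.724$, then $\rho(m)<0.28$.
\item[(b)] If $0.524\le m^2\le0.804$, then $\Phi'(\xi)\le1.84$.
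\item[(c)] The function $\rho-1/2$ has exactly one zero $m_0$ in $(0,1)$ and
is positive on $(m_0,1)$. Moreover, $0.896<m_0<0.8965$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t=m^2\le0.525$. The power series of $\artanh$ gives
\[
\rho(m)\le t\Bigl(2-\frac{2t}3-\frac{2t^2}{15}-\frac\pi2\sqrt{1-t}\Bigr).
\]
The bracket is convex in $t$ and is less than $0.531$ at $t=0$ and $t=0.525$.

(b) Differentiation gives
\[
\Phi'=3\pi m^2n-2+2\Pi,\qquad\Pi=(3m^2-2)(mL-1).
\]
Both factors of $\Pi$ increase with $m$. Therefore, on any interval, $\Pi$
is at most the largest of $0$ and its two endpoint values. This gives
$\Pi<0.103$ for $m^2\in[0.55,0.78]$, and $\Pi<0.145$ for
$m^2\in[0.524,0.804]$. Also $3\pi m^2n\le2\pi/\sqrt3<3.63$ for all $m$, and
$3\pi m^2n<3.48$ for $m^2\notin[0.55,0.78]$. These bounds prove (b).

(c) For $m^2\ge0.804$ we have $2\Pi\le2L-2\le\log(4/n^2)-2$, so
$\Phi'<1.02+\log n^{-2}<n^{-2}$. In the range of (b), $\Phi'<2<n^{-2}$. Thus
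$\Phi(\xi)-\tan\xi=(1-2\rho(m))\tan\xi$ is strictly decreasing for
$m\ge0.724$. It remains to use (a) and the values $\rho(0.896)<0.4994$,
$\rho(0.8965)>0.5002$.
\end{proof}

For $x_0:=l_0/4$ and $k_0:=\cot^2x_0$, part (c) gives
\begin{equation}\label{num}
x_0<1.1119,\qquad2.0177<\tan x_0<2.0236,\qquad k_0>0.2442 .
\end{equation}

\section{Mapping the complement of a circular arc onto the complement of $\Gamma$}

In this section $|\kappa|\le1$ and $l<2\pi$. We start with a consequence of
the classical chord comparison of A.~Schur.

\begin{lem}\label{lem:cap}
Every curve with $|\kappa|\le1$ and $l<2\pi$ is a Jordan arc, and
\[
\sin\frac l4\le\capa\Gamma\le\frac l4 .
\]
Equality on the left holds only for an arc of a unit circle.
\end{lem}

\begin{proof}
Projecting a chord onto the tangent at the middle parameter, we get
\[
|z(s+d)-z(s)|\ge\int_{-d/2}^{d/2}\cos t\,dt=2\sin\frac d2>0 .
\]
Transfer the equilibrium measure of the unit circular arc of length $l$ to
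$\Gamma$ by arc length. Its logarithmic energy does not increase, and it
decreases unless all corresponding chords are equal. With \eqref{circ}, this
gives the left inequality and its equality case. The right inequality holds
because $z(s)$ is a contraction of $[0,l]$, see \cite[Theorem 5.3.1]{Ran95}.
\end{proof}

Next comes the open-up step (cf.\ \cite{Wid69,KN15}). We include its proof,
since our arcs are only $C^{1,1}$.

\begin{lem}\label{lem:open}
Suppose that $m=\cos\pi\omega(\Gamma)>0$, and let $E$ be the arc of Section 1
with this $m$. There is a conformal mapping
$f:\Ci\setminus E\to\Ci\setminus\Gamma$ which fixes $\infty$ and takes the
left side of $E$ to the left side of $\Gamma$. Its derivative extends
continuously and without zeros to both sides of $E$, including the endpoints.
\end{lem}

\begin{proof}
After a similarity we may assume that the endpoints of $\Gamma$ are $\pm2$.
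The function $g(s)=(z(s)^2-4)/(s(l-s))$ is Lipschitz and has no zeros on
$[0,l]$. Put $s=l\sin^2(t/2)$ and
\begin{equation}\label{open}
u(t)=\frac12\Bigl(z(s)+\frac l2\sqrt{g(s)}\,\sin t\Bigr),\qquad-\pi\le t\le\pi .
\end{equation}
This parametrizes the inverse image of $\Gamma$ under $u\mapsto u+1/u$. It
is a Jordan curve, and $u+1/u$ maps its exterior conformally onto
$\Ci\setminus\Gamma$. The derivative $u'(t)=u(t)z'(s)/\sqrt{g(s)}$ is
Lipschitz and nonzero.

Let $\Psi$ map $\Ds$ conformally onto the exterior of this curve, with
$\Psi(\infty)=\infty$. By the Kellogg--Warschawski theorem
\cite[Theorems 3.5 and 3.6]{Pom92}, $\Psi'$ is continuous and nonzero up to
the boundary. For $\psi=\Psi+1/\Psi$ we have
$\psi'=\Psi'(\Psi-1)(\Psi+1)/\Psi^2$. Hence, if $\zeta_1,\zeta_2$ are the
preimages of the endpoints, then
\begin{equation}\label{quot}
\frac{\psi'(\zeta)}{(1-\zeta_1/\zeta)(1-\zeta_2/\zeta)}
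\end{equation}
is continuous and nonzero on the closure of $\Ds$.

Rotate $\zeta$ so that the left side of $\Gamma$ corresponds to
$|\arg\zeta|<\arccos m$. Then $\psi$ and $\psi_0$ have the same points
$\zeta_1,\zeta_2$. Take $f=\psi\circ\psi_0^{-1}$. Then $f'\circ\psi_0$ is a
quotient of two functions of the form \eqref{quot}.
\end{proof}

Write $f_\pm(e^{i\sigma})=z(s_\pm(\sigma))$. The functions $s_\pm$ are
increasing $C^1$ diffeomorphisms of $[-\sigma_0,\sigma_0]$ onto $[0,l]$.
Denote their inverses by $\sigma_\pm(s)$, and put
\[
y_\pm=\log s_\pm',\qquad\Delta(y)=e^y-1-y\ge0 .
\]

\begin{prop}\label{prop:id}
Let $c=\capa\Gamma$, $x=l/4$ and $\cos\pi\omega(\Gamma)=m=\sin\xi>0$. For
all $0<a\le1$ and all real $\eta$,
\begin{equation}\label{id}
\log\frac cm=(1+a)(x-\xi)\cot\xi-\frac R\pi,
\end{equation}
where
\begin{multline}\label{R}
R=\sum_\pm\int_{-\sigma_0}^{\sigma_0}N_\pm\Delta(y_\pm)\,d\sigma\\
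+\int_0^l\bigl[M_+(\sigma_+(s))+M_-(\sigma_-(s))\bigr](1-\kappa(s))\,ds .
\end{multline}
\end{prop}

\begin{proof}
The function $\log f'$ has a bounded analytic branch in $\Ci\setminus E$. At
infinity it equals $\log f'(\infty)+O(w^{-2})$, and $|f'(\infty)|=c/m$. By
\eqref{F},
\[
\oint F(w)\log f'(w)\,dw=\pi i\log f'(\infty).
\]
The boundary values of $\log f'$ are $y_\pm+i\vartheta_\pm$, where
$\vartheta_\pm(\sigma)=\theta(s_\pm(\sigma))-\sigma+\mathrm{const}$. Since
$F=O(\delta^{-1/2})$ at the endpoints, we may shrink the contour to $E$.
Dividing by $i$, taking real parts and using \eqref{bv}, we obtain
\[
\pi\log\frac cm=\sum_\pm\int_{-\sigma_0}^{\sigma_0}
(N_\pm y_\pm+N_\pm'\vartheta_\pm)\,d\sigma .
\]
Here $N_\pm'=-M_\pm'$, and $M_\pm$ vanish at both endpoints. Integration by
parts replaces $N_\pm'\vartheta_\pm$ by $M_\pm(\kappa e^{y_\pm}-1)$, where
$\kappa$ is evaluated at $s_\pm(\sigma)$. The integrand becomes
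\[
T_\pm(e^{y_\pm}-1)-N_\pm\Delta(y_\pm)-M_\pm(1-\kappa)e^{y_\pm}.
\]
On each side $e^{y_\pm}d\sigma=ds$, so
$\int(e^{y_\pm}-1)\,d\sigma=4(x-\xi)$. Now \eqref{id} follows from
\eqref{TM}.
\end{proof}

\section{Estimates on the inner side}

We want to choose the parameters so that $R\ge0$. The delicate term is
$N_-$. In this section we assume that $m\le m_0$, so that $k\ge k_0$, and that
\begin{equation}\label{b}
b:=\frac{m(1-a)}a\le\min(1,\ 1.84k-0.449).
\end{equation}
Since $aD-(1-a)\ge a(1-b)/m\ge0$, the functions $p_-$, $p_+$ and
\[
p_+-p_-=\tfrac12aD^2+\tfrac14(1-a)(D^2+1)
\]
are nonnegative and nondecreasing on $[0,\sigma_0)$. Thus Lemma
\ref{lem:ode} applies to $N_-$, $N_+$ and $N_+-N_-$.

\begin{prop}\label{prop:inner}
There is $\eta^*>0$ such that $N_-\ge0$ and $M_-\ge0$ whenever
$0\le\eta\le\eta^*$, and such that the following hold for $\eta=\eta^*$.
\begin{enumerate}
\item[(a)] If $k\ge0.35$, then $M_-(0)=0$.
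\item[(b)] If $k<0.35$, then $T_-=2\eta$ and $\eta<0.042$. Moreover,
$N_-(\sigma)\le\eta$ for $|\sigma|\le\sigma_0-0.065$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the variable $v=\sqrt k\tan(\sigma/2)\in[0,1]$. Let $u$ correspond to
$\tau$ in the same way, and write $q=\sqrt{1-u^2}$. Then $D(\tau)=1/(mq)$,
$1-m^2q^2=m^2(k+u^2)$, and
\[
\cos\sigma=\frac{k-v^2}{k+v^2},\qquad
\sin(\sigma-\tau)\,d\tau=\frac{4k(v-u)(k+vu)}{(k+v^2)(k+u^2)^2}\,du .
\]
For a weight $W$ put
\[
J_W(v)=\int_0^v(v-u)(k+vu)W(u)\frac{du}{q^3}.
\]
Let $J=J_W$ with $W=(1-bq)/(1+mq)^2$. The formula
$N_-=\eta\cos\sigma+\int_0^\sigma\sin(\sigma-\tau)p_-(\tau)\,d\tau$ becomes
\[
N_-=\frac{\eta(k-v^2)+\frac12amk\,J(v)}{k+v^2}.
\]
Set $K=2$ if $k\ge0.35$ and $K=3+k$ otherwise. Define
$\eta^*=amkJ(1)/(2K)$. For $\eta=\eta^*$,
\begin{equation}\label{Nv}
\frac{N_-}\eta=\frac{k-v^2+KJ(v)/J(1)}{k+v^2}.
\end{equation}
Taking $v=1$ gives $T_-=\eta$ in case (a) and $T_-=2\eta$ in case (b). The
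number $M_-(0)$ decreases as $\eta$ increases, so it is nonnegative for
$\eta\le\eta^*$. Then $M_-\ge0$ by Lemma \ref{lem:ode}(a).

The function $N_-$ is affine in $\eta$ and nonnegative for $\eta=0$. So
$N_-\ge0$ will follow once we prove
\begin{equation}\label{goal}
KJ(v)/J(1)\ge v^2-k\qquad\text{for }\sqrt k<v\le1 .
\end{equation}

\smallskip
\emph{Comparison of weights.} The ratio $J_W(v)/J_W(1)$ is the mean of the
nonincreasing function
\[
u\mapsto\frac{\max(v-u,0)}{1-u}\cdot\frac{k+vu}{k+u}
\]
with respect to the finite measure $(1-u)(k+u)Wq^{-3}du$ on $[0,1)$. By
Chebyshev's integral inequality, this mean does not increase when $W$ is
multiplied by a nonnegative nondecreasing function. Let $J_*$ and $J_1$
belong to the weights $W_*=(1-bq)/(1+q)^2$ and $1$. Both $W$ and $W_*/W$
increase with $u$. Hence
\begin{equation}\label{cheb}
\frac{J_*(v)}{J_*(1)}\le\frac{J(v)}{J(1)}\le\frac{J_1(v)}{J_1(1)}
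=\frac{k(1-\sqrt{1-v^2})+v(\arcsin v-v)}{k+\pi/2-1}.
\end{equation}

\smallskip
\emph{Proof of \eqref{goal}.} We may assume $k<1$. Take $(K',v_1)=(2,4/5)$
in case (a) and $(K',v_1)=(3.2,20/29)$ in case (b). Then $K'\le K$. Let
$\mu_j=\int_0^{v_1}u^jW_*q^{-3}du$. The integrand of $J_*(v)$ changes sign
at $u=v$, so replacing the upper limit by $v_1$ cannot increase the integral:
\[
J_*(v)\ge v(k\mu_0-\mu_2)+(v^2-k)\mu_1 .
\]
Also $0<(v^2-k)/v\le1-k$. By \eqref{cheb}, it therefore suffices to show that
\[
X_1:=k\mu_0-\mu_2\ge0,\qquad
X_2:=X_1+(1-k)\bigl(\mu_1-J_*(1)/K'\bigr)\ge0 .
\]

These integrals are elementary. With $q_1=\sqrt{1-v_1^2}$,
$t=v_1/(1+q_1)$, $g=\log\frac{1+v_1}{q_1}$ and $h=\log\frac{1+q_1}{2q_1}$,
\begin{align*}
\mu_0&=\tfrac{v_1}{q_1}-2g+\tfrac52t+\tfrac16t^3-b\bigl(g-\tfrac32t-\tfrac16t^3\bigr),\\
\mu_1&=\tfrac1{q_1}-1-2h+\tfrac12t^2-b\bigl(h-\tfrac12t^2\bigr),\\
\mu_2&=\tfrac{v_1}{q_1}-2g+2t-b(g-2t),\\
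J_*(1)&=k\bigl(\tfrac{19}6-4\log2\bigr)+4\log2-\tfrac52
-b\bigl[k\bigl(2\log2-\tfrac76\bigr)+\tfrac32-2\log2\bigr].
\end{align*}
In case (a) this gives
\begin{align*}
X_1&=0.40694k-0.13611-b(0.32778k-0.09861),\\
X_2&=0.19704k^2+0.12989k-0.05610-b(0.10981k^2+0.11214k+0.00722),
\end{align*}
and in case (b)
\begin{align*}
X_1&=0.26845k-0.05779-b(0.23663k-0.04730),\\
X_2&=0.12315k^2+0.11824k-0.03072-b(0.06863k^2+0.10918k+0.01152),
\end{align*}
with an error below $10^{-5}$ in each coefficient. The brackets are positive
in the respective ranges of $k$, so we may replace $b$ by either bound in
\eqref{b}.

With $b=1.84k-0.449$, both $X_1$ and $X_2$ are concave in $k$, on
$[0.35,0.78]$ in case (a) and on $[0.244,0.35]$ in case (b). At the
endpoints they exceed the following values.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{case (a)}}&\multicolumn{2}{c}{\text{case (b)}}\\
k&0.35&0.78&0.244&0.35\\\hline
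X_1&0.003&0.026&0.007&0.029\\
X_2&0.001&0.005&0.005&0.014
\end{array}
\]
For $0.78\le k<1$ we take $b=1$. Then $X_1$ and $X_2$ increase with $k$ and
exceed $0.003$ at $k=0.78$. This proves \eqref{goal}.

\smallskip
\emph{The remaining claims of (b).} Here $k<0.35$. We have
$mk=k/\sqrt{1+k}<0.302$ and $J(1)/K\le(k+\pi/2-1)/(3+k)<0.275$, so
$\eta^*<0.042$.

At $v=0.93$ the right-hand side of \eqref{cheb} increases with $k$ and is
less than $0.508$ for $k=0.35$. Hence $KJ(v)/J(1)<1.71<2v^2$, and \eqref{Nv}
gives $N_-<\eta$ at this point. By Lemma \ref{lem:ode}(a), $N_-\le\eta$ for
all $v\le0.93$. Finally, the angle $\sigma$ corresponding to $v=0.93$
satisfies
\[
\sigma_0-\sigma\le2\tan\frac{\sigma_0-\sigma}2
=\frac{0.14\sqrt k}{k+0.93}<0.065 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Auxiliary results, choice of the parameters}

First we choose $a$.

\begin{lem}\label{lem:a}
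Let $0<\xi\le x\le x_0$ and $m=\sin\xi\ge(\sin^2x)/x$. There is $a\in(0,1]$
for which \eqref{b} holds, $M(0)\ge0$, and
\begin{equation}\label{slope}
(1+a)(x-\xi)\cot\xi\le2\log\frac{\sin x}{\sin\xi},
\end{equation}
with strict inequality if $\xi<x$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{slope} is $2\int_\xi^x\cot t\,dt$, and $\cot$
is strictly convex on $(0,\pi/2)$. So both assertions about \eqref{slope}
follow from
\begin{equation}\label{mid}
(1+a)\tan\frac{\xi+x}2\le2\tan\xi .
\end{equation}

Suppose first that $m\le0.724$, and take $a=0.42$. Then $b<1$ and $k>0.9$,
so \eqref{b} holds. Lemma \ref{lem:rho}(a) and \eqref{TM} give $M(0)>0$. The
product
\[
\frac{\sin x}x\cdot\frac{\sin x}{\sin(0.72x)}
\]
has decreasing factors and exceeds $1$ at $x=1.112$. Hence $\xi\ge0.72x$,
and $(\xi+x)/2\le1.2\xi$. The ratio $\tan(1.2\xi)/\tan\xi$ is increasing and
is less than $1.4$ at $\xi=0.81>\arcsin0.724$. As $1.42\cdot1.4<2$, we
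obtain \eqref{mid}.

Now let $m>0.724$, and take
\[
a=\frac2r-1,\qquad r=\Bigl(\frac{\tan x_0}{\tan\xi}\Bigr)^{1/2}
=\Bigl(\frac k{k_0}\Bigr)^{1/4}.
\]
By \eqref{num}, $1\le r<1.39$. Since $\log\tan$ is convex on
$[\pi/4,\pi/2)$, we have $\tan\frac{\xi+x_0}2\le r\tan\xi$, which gives
\eqref{mid}.

On $[1,1.39]$ the concave polynomial $(2-r)(1+r)(1+r^2)$ is at least $4$.
Hence
\[
b=\frac{2m(r-1)}{2-r}\le\frac{m(r^4-1)}2=\frac{m(k-k_0)}{2k_0}.
\]
The last expression is at most $1.84(k-k_0)\le1.84k-0.449$. It also
decreases as $m$ increases, and it is less than $0.99$ at $m=0.724$. So
\eqref{b} holds.

By \eqref{TM}, $M(0)\ge0$ is equivalent to
$\Phi(\xi)\ge\sqrt{\tan x_0\tan\xi}$. Since $\Phi(x_0)=\tan x_0$, Lemma
\ref{lem:rho}(b) reduces this to
\[
\tan x_0-1.84(x_0-\xi)-\sqrt{\tan x_0\tan\xi}\ge0 .
\]
The left-hand side is concave in $\xi$ and vanishes at $x_0$. At
$\xi=\arcsin0.724$ we have $\xi>0.8095$ and $\tan\xi<1.0496$, so by
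\eqref{num} it exceeds $0.005$ there.
\end{proof}

Next we choose $\eta$. If all four functions $N_\pm$, $M_\pm$ are
nonnegative, then clearly $R\ge0$. For $m$ near $m_0$ we allow $M_+$ to be
slightly negative in the middle of the arc.

\begin{lem}\label{lem:eta}
Suppose that $m\le m_0$, that \eqref{b} holds, and that $M(0)\ge0$. Then
$\eta\ge0$ can be chosen so that $N_+,N_-,M_-\ge0$ and one of the following
holds.
\begin{enumerate}
\item[(I)] $M_+\ge0$.
\item[(II)] The conclusions of Proposition \ref{prop:inner}(b) hold,
$N_+\ge6\eta$ and $M_+\ge-\eta$ everywhere, and $M_+(\sigma)\ge0$ for
$|\sigma|\ge\sigma_0-0.76$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be the least number in $[0,\eta^*]$ for which $M_+(0)\ge0$. If
there is no such number, let $\eta=\eta^*$. In both cases $N_-,M_-\ge0$ by
Proposition \ref{prop:inner}.

We first show that $N_+(0)>0$. If $\eta>0$, then $M_+(0)\le0$, that is,
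$N_+(0)\ge N_+(\sigma_0)$. Lemma \ref{lem:ode}(b) at $\sigma_0$ then gives
$N_+(0)\ge p_+(0)\ge1/2$. If $\eta=0$, then by \eqref{TM}
\[
mN_+(0)=m(T-M(0))=(1+a)\bigl(\pi n/4+\rho(m)\bigr)-a .
\]
Since $L\ge m$, we have $\rho(m)\ge m^2(1+n^2-\pi n/2)\ge0.38(1-n^2)$. As
$0.44<n<1$, it follows that $\pi n/4+\rho(m)>1/2$, and again $N_+(0)>0$.

By Lemma \ref{lem:ode}(b),
\[
N_+(\sigma)\ge N_+(0)\cos\sigma+\tfrac12(1-\cos\sigma).
\]
The right-hand side is affine in $\cos\sigma$ and positive for
$|\sigma|\le\pi/2$. If $\sigma_0>\pi/2$, that is, $k<1$, we use
$N_+(0)\le T\le\frac\pi2\sqrt k$. The right-hand side at $\sigma_0$ is then
at least
\[
\frac{1-\frac\pi2\sqrt k\,(1-k)}{1+k}\ge\frac{1-\pi/\sqrt{27}}{1+k}
>\frac{0.395}{1+k}.
\]
Thus $N_+>0$ always, and $N_+>0.29$ if $\eta>0$ and $k<0.35$.

If $M_+(0)\ge0$, then (I) holds by Lemma \ref{lem:ode}(a). Suppose that
$M_+(0)<0$. Then $\eta=\eta^*$ and $M_-(0)=M(0)-M_+(0)>0$, so we are in case
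(b) of Proposition \ref{prop:inner}. Hence $N_+>0.29>6\eta$. Also
$M_-(0)=\eta$ and $M_+(0)\ge-\eta$, so $M_+\ge-\eta$ by Lemma
\ref{lem:ode}(a).

Add a multiple of $\cos\sigma$ to $N_+-N_-$ so that its values at $0$ and
$\sigma_0$ agree. Lemma \ref{lem:ode}(a), applied to the sum, gives
\[
M_+(\sigma)-M_-(\sigma)\ge\bigl(M_+(0)-M_-(0)\bigr)
\frac{\cos\sigma-\cos\sigma_0}{1-\cos\sigma_0}.
\]
The first factor on the right is at least $-2\eta$. The fraction equals
$1/2$ at $\sigma_1=2\arcsin(m/\sqrt2)$. The difference $\sigma_0-\sigma_1$
increases with $m$, and since $m>0.86$ it exceeds $0.76$. In particular,
$M_-(\sigma_1)=2\eta-N_-(\sigma_1)\ge\eta$. Therefore $M_+(\sigma_1)\ge0$,
and $M_+\ge0$ on $[\sigma_1,\sigma_0]$ by Lemma \ref{lem:ode}(a).
\end{proof}

In case (II), the bracket in \eqref{R} can be negative only if $f$ stretches
a short end of the inner side of $E$ very much. The next proof shows that
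the first sum in \eqref{R} then makes up for the loss.

\begin{prop}\label{prop:ineq}
In the setting of Proposition \ref{prop:id}, suppose that $l\le l_0$,
$m\le m_0$, \eqref{b} holds and $M(0)\ge0$. Then
\begin{equation}\label{ineq}
\log\frac cm\le(1+a)(x-\xi)\cot\xi .
\end{equation}
\end{prop}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:eta}. We must show that $R\ge0$, and only
case (II) needs proof. In that case $0\le N_-\le2\eta$, and
\begin{equation}\label{br}
\mathcal M(s):=M_+(\sigma_+(s))+M_-(\sigma_-(s))\ge\eta-N_-(\sigma_-(s)).
\end{equation}
Put
\[
A=[\sigma_0-0.76,\sigma_0],\qquad B=[\sigma_0-0.065,\sigma_0].
\]
If $\mathcal M(s)<0$, then $\sigma_+(s)\notin A\cup(-A)$. Moreover
$N_-(\sigma_-(s))>\eta$, so $\sigma_-(s)\in B\cup(-B)$. Let
\[
Z=\{s:\ \mathcal M(s)<0,\ \sigma_-(s)\in B\}.
\]
It is enough to prove that
\begin{equation}\label{pay}
\int_AN_+\Delta(y_+)\,d\sigma+\int_BN_-\Delta(y_-)\,d\sigma
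+\int_Z\mathcal M\,(1-\kappa)\,ds\ge0 .
\end{equation}
Indeed, the same argument applies to $-A$ and $-B$, which are disjoint from
$A$ and $B$, and all remaining contributions to $R$ are nonnegative.

We may assume that $Z$ is not empty. Write $s_+(A)=[l-h,l]$, so that
$h=\int_Ae^{y_+}d\sigma$. Every point of $Z$ precedes $l-h$. Therefore, for
$s\in[l-h,l]$, we have $\sigma_-(s)\in B$, and $N_-(\sigma_-(s))>\eta$ by
Lemma \ref{lem:ode}(a) and $N_-(0)=\eta$. On $Z$, \eqref{br} and
$0\le1-\kappa\le2$ give
\[
\mathcal M(s)(1-\kappa(s))\ge2\eta-2N_-(\sigma_-(s))\ge-N_-(\sigma_-(s)).
\]
Since $e^{y_-}d\sigma=ds$, these two facts imply
\begin{equation}\label{e1}
\int_BN_-e^{y_-}\,d\sigma+\int_Z\mathcal M\,(1-\kappa)\,ds\ge\eta h .
\end{equation}
Next, $N_-(1+y_-)\le2\eta\log(1+e^{1+y_-})$, and
$\int_Be^{y_-}d\sigma\le l<4.45$. By Jensen's inequality,
\begin{equation}\label{e2}
\int_BN_-(1+y_-)\,d\sigma\le0.13\,\eta\log\Bigl(1+\frac{4.45\,e}{0.065}\Bigr)
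<0.69\,\eta .
\end{equation}
Finally, the minimum of $e^y+6\Delta(y)$ over real $y$ is $6\log(7/6)$. As
$N_+\ge6\eta$,
\begin{equation}\label{e3}
\eta h+\int_AN_+\Delta(y_+)\,d\sigma\ge0.76\cdot6\,\eta\log\frac76>0.70\,\eta .
\end{equation}
Together, \eqref{e1}, \eqref{e2} and \eqref{e3} give \eqref{pay}.
\end{proof}

\subsection{Proof}

Let $x=l/4\le x_0$, $c=\capa\Gamma$ and $m=\cos\pi\omega(\Gamma)$. Reflecting
$\Gamma$ if necessary, we may assume that $m\ge0$. Suppose that
\begin{equation}\label{assume}
\Lambda(\Gamma)=cm\ge\sin^2x .
\end{equation}
By \eqref{circ}, it suffices to deduce that $\Gamma$ is an arc of a unit
circle.

We first show that $m\le\sin x$. For $0\le t\le1$ let $\Gamma_t$ be the arc
of length $l$ with tangent angle $t\theta(s)$. The corresponding curves
\eqref{open} depend continuously on $t$ in the uniform norm. By Rad\'o's
theorem \cite[Theorem 2.11]{Pom92}, so do their normalized Riemann mappings,
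up to the boundary. Hence $\omega(\Gamma_t)$ is continuous in $t$. Also
$\omega(\Gamma_0)=1/2$.

If $m>\sin x$, there is therefore $t<1$ with
$\cos\pi\omega(\Gamma_t)=\sin x$. Apply Lemma \ref{lem:a} and Proposition
\ref{prop:ineq} to $\Gamma_t$, with $\xi=x$. They give
$\capa\Gamma_t\le\sin x$. This contradicts Lemma \ref{lem:cap}, because the
curvature of $\Gamma_t$ is at most $t<1$ in absolute value.

Thus $m=\sin\xi$ with $0<\xi\le x$. Since $c\le x$, \eqref{assume} gives
$m\ge(\sin^2x)/x$. Take $a$ from Lemma \ref{lem:a}. By \eqref{ineq} and
\eqref{slope},
\[
\log\Lambda(\Gamma)=2\log\sin\xi+\log\frac cm\le2\log\sin x,
\]
with strict inequality if $\xi<x$. So \eqref{assume} forces $\xi=x$ and
$c=\sin x$. By Lemma \ref{lem:cap}, $\Gamma$ is an arc of a unit circle.
\qed

\section{Sharpness}

Theorem \ref{thm:sharp} comes from the same identity, now used to compute a
first variation.

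\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $l_0<l<2\pi$ and $x=l/4$. We take $a=1$ and $\eta=0$ throughout. Let
$M^0$ be the function $M$ belonging to $\xi=x$. By \eqref{TM} and Lemma
\ref{lem:rho}(c),
\[
M^0(0)=\frac{1-2\rho(\sin x)}{\sin x}<0 .
\]
Choose a $C^\infty$ function $\chi\ge0$, not identically zero, with compact
support in $\{s\in(0,l):M^0(s-l/2)<0\}$. Let $\Gamma_\varepsilon$ be the arc
of length $l$ with curvature $1-\varepsilon\chi(s)$. For small
$\varepsilon>0$ this curvature lies in $(0,1]$.

For these arcs, the function \eqref{open} is $C^\infty$ jointly in $t$ and
$\varepsilon$. The Riemann mapping of a $C^{2,\alpha}$ Jordan curve,
$0<\alpha<1$, has a boundary correspondence that depends smoothly on the
parametrized curve in $C^{2,\alpha}$, see \cite{LR00}. Hence the normalized
mappings $\Psi$ of Lemma \ref{lem:open} change by $O(\varepsilon)$ in the
$C^1$ norm on the unit circle. The points $\zeta_1,\zeta_2$ and the function
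\eqref{quot} then also change by $O(\varepsilon)$. For $\varepsilon=0$ the
mapping $f$ is a rigid motion. Consequently, for $\Gamma_\varepsilon$ we
have, uniformly,
\[
\xi=x+O(\varepsilon),\qquad y_\pm=O(\varepsilon),\qquad
\sigma_\pm(s)=s-l/2+O(\varepsilon).
\]

The functions $N_\pm$ stay bounded as $\xi\to x$, so the first sum in
\eqref{R} is $O(\varepsilon^2)$. The bracket in \eqref{R} tends to
$M^0(s-l/2)$ uniformly on the support of $\chi$. By Taylor's formula,
\[
2\log\sin\xi+2(x-\xi)\cot\xi=2\log\sin x+O(\varepsilon^2).
\]
Therefore \eqref{id} gives
\[
\log\Lambda(\Gamma_\varepsilon)=\log\sin^2x
-\frac\varepsilon\pi\int_0^lM^0(s-l/2)\chi(s)\,ds+o(\varepsilon).
\]
The integral is negative. So $\Lambda(\Gamma_\varepsilon)>\sin^2(l/4)$ for
all small $\varepsilon>0$.
\end{proof}

\end{document}
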